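\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bigO}{\mathrm{O}}
\newcommand{\bmax}{\beta_{\mathrm{max}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

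\title{Spectral determination and heat trace expansion for singular metrics with a variable boundary degeneracy exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Friedrichs Laplacian of a metric that blows up at the boundary of a compact manifold like $dx^2+x^{-\beta(y)}h(x,y)$, with an exponent $\beta$ depending on the boundary point. The leading term of its Weyl law was found by Colin de Verdi\`ere, Dietze and Tr\'elat.

We prove that, for real analytic surfaces, the spectrum determines the whole metric up to isometry as soon as $\beta$ has one asymmetric and non-resonant local extremum. This condition is generic and involves only boundary data. The rest of the metric is an arbitrary analytic function of two variables, no symmetry is imposed, and the competing surface need not be generic. The proof rests on a complete heat trace expansion, valid for smooth data in every dimension, in which the poles of the zeta function spread into cuts. In every dimension and in all three Weyl regimes, this expansion also shows that the spectrum determines the maximum of $\beta$ and the distribution of its values in an explicit interval below the maximum.
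\end{abstract}

\section{Introduction and main results}

\subsection{Setting}

Throughout, $X$ is a compact connected manifold of dimension $n+1$, $M$ is its boundary, and $[0,x_0)_x\times M_y$ is a collar. Given $\beta\in C^\infty(M;[0,+\infty))$, we write
$$
\theta=1+\frac\beta2,\qquad \bmax=\max_M\beta,\qquad \beta_c=\frac2n .
$$
A smooth metric $g$ on $X\setminus M$ is called \emph{admissible} if, in the collar and in local coordinates of $M$,
\begin{equation}\label{eq:adm}
g=G\big(y,x,x^{\theta},x^{\theta}\ln x\big)\big(dx,\,x^{-\beta/2}dy\big).
\end{equation}
Here $G$ is a smooth function of its four arguments, with values in the positive definite quadratic forms on $\R\times\R^n$, and $G(y,0,0,0)(dx,dy)=dx^2+h_0$ for a metric $h_0$ on $M$. There are two main examples.
\begin{enumerate}
\item[(a)] The \emph{gas giant metrics} $u^{-\alpha(y)}\bar g$ of \cite{CDT26}, with $\alpha=2\beta/(2+\beta)$ and $\bar g$ smooth up to $M=\{u=0\}$. Indeed, a change of collar coordinates arranges that $\bar g=\theta^{-2}du^2+h_0$ along $M$, at the cost of a factor that is smooth in $(y,u,u\ln u)$ and equal to $1$ on $M$. For $u=x^\theta$ we then have $u^{-\alpha/2}=x^{-\beta/2}$ and $u^{-\alpha/2}du=\theta\,dx+(x^\theta\ln x)\,x^{-\beta/2}d\theta$.
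\item[(b)] The \emph{metrics of Grushin type}
\begin{equation}\label{eq:grushin}
g=dx^2+x^{-\beta(y)}h(x,y),
\end{equation}
where $h(x,\cdot)$ is a family of metrics on $M$, smooth up to $x=0$. In this case $x$ is the distance to $M$ and $h_0=h(0,\cdot)$.
\end{enumerate}

Let $\triangle_g\geq0$ be the Friedrichs Laplacian, $0<\lambda_1\leq\lambda_2\leq\cdots$ its eigenvalues, and $N(\lambda)$ their counting function. Spectra are always counted with multiplicities, and $\N=\{0,1,\dots\}$. Our starting point is the following Weyl law.

\begin{theorem}[\cite{CDT26}]\label{thm:weyl}
Let $g$ be as in \textup{(a)}. If $\bmax>\bar\beta>\beta_c$, then
$$
N(\lambda)\sim\int_{\{\beta\geq\bar\beta\}}A(\beta,n)\,\lambda^{n\theta/2}\,d\vol_{h_0}
$$
for a universal function $A>0$. If $\bmax\leq\beta_c$, then $N(\lambda)\sim\gamma_{n+1}\lambda^{\frac{n+1}2}\vol_g(\{\dist(\cdot,M)\geq\lambda^{-1/2}\})$, where $\gamma_{n+1}$ is the usual Weyl constant.
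\end{theorem}

Every admissible metric is quasi-isometric to a metric of type (a), so its counting function grows at most polynomially.

\subsection{Main results}

In \cite{CDHDT24,CDT26}, Weyl laws are presented as a first step toward reading the structure of the medium in the spectrum. We show that, in dimension two, a variable exponent makes the entire metric audible.

We call $(X,g)$ an \emph{analytic singular surface} if $n=1$, $\beta>0$, and $g$ has the form \eqref{eq:grushin} with $\beta$ and $h$ real analytic on $[0,x_0)\times M$. It is \emph{globally analytic} if, in addition, $g$ and the collar coordinates are analytic for some analytic structure on $X\setminus M$.

\begin{theorem}\label{thm:main}
There is a countable set $\mathcal E\subset(0,+\infty)$ with the following property. Let $(X,g)$ be an analytic singular surface, and assume that $\beta$ has a local extremum $y_0$ such that:
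\begin{itemize}
\item[\textup{(H1)}] $\beta$ is not an even function of the $h_0$-arclength measured from $y_0$;
\item[\textup{(H2)}] $\beta(y_0)\notin\mathcal E$, and $\beta(y_0)\notin\Z+\Z\beta(y)$ for every other critical point $y$ of $\beta$.
\end{itemize}
Let $(\tilde X,\tilde g)$ be any analytic singular surface with the same spectrum.
\begin{enumerate}
\item The boundary circle through $y_0$ has a collar that is isometric to a collar of a boundary circle of $\tilde X$.
\item If both surfaces are globally analytic, then they are isometric.
\end{enumerate}
\end{theorem}

Condition (H1) holds when $\beta'''(y_0)\neq0$. Among Morse functions, the critical values and $\beta'''(y_0)$ can be moved independently, so (H1) and (H2) fail only on a countable union of hypersurfaces. Once the boundary data $(\beta,h_0)$ satisfy them, the theorem applies to \emph{every} analytic metric with these data.

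The invariants used in the proof come from the next result, which holds in all dimensions and requires no analyticity. Set $\zeta(s)=\sum_j\lambda_j^{-s}$ and
$$
\cS=\frac{n+1}2-\N,\qquad s_{jk}(y)=\frac{(n-j)\theta(y)-k}2\quad(j,k\in\N),\qquad
\Sigma=\cS\cup\bigcup_{j,k}s_{jk}(M).
$$
The set $\Sigma\subset\R$ is a locally finite union of points and compact intervals.

\begin{theorem}\label{thm:heat}
Let $g$ be admissible.
\begin{enumerate}
\item The function $\Gamma\zeta$ extends holomorphically to $\C\setminus\Sigma$. Its jump
$$
\nu=\frac1{2\pi i}\big((\Gamma\zeta)(s-i0)-(\Gamma\zeta)(s+i0)\big)
$$
is a distribution on $\R$, supported in $\Sigma$ and determined by the spectrum.
\item For every $N$, and every smooth $f$ equal to $1$ on $[-N,+\infty)$ and to $0$ near $-\infty$,
$$
\Tr e^{-t\triangle_g}=\big\langle\nu,f(s)\,t^{-s}\big\rangle+\bigO(t^N)\qquad\text{as }t\to0^+.
$$
\item There are functions $c_{jkl}$, smooth on $\{y\in M\mid s_{jk}(y)\notin\cS\}$, such that
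\begin{equation}\label{eq:nu}
\langle\nu,f\rangle=\sum_{j,k}\sum_{l=0}^j\int_Mc_{jkl}(y)\,f^{(l)}(s_{jk}(y))\,d\vol_{h_0}(y)\qquad\forall f\in C_0^\infty(\R\setminus\cS).
\end{equation}
\end{enumerate}
\end{theorem}

Thus, away from the classical exponents $\cS$, the heat trace is a sum of integrals over $M$ of $t^{-s_{jk}(y)}$ times polynomials in $\ln t$.

\begin{corollary}\label{cor:law}
Among admissible metrics of a given dimension, the spectrum determines $\bmax$ and the restriction of the measure $\beta_*\vol_{h_0}$ to $(\bmax-\beta_c,\bmax]$. In particular, it determines this whole measure if $\bmax-\min\beta<\beta_c$. If $M$ is connected and $\beta$ is not constant, then $\zeta$ has no meromorphic continuation to $\C$.
\end{corollary}

Whether a constant subcritical exponent can be heard is asked in \cite[Section 2.2]{CDHDT24}. The corollary gives a positive answer.

\paragraph{Novelty and comparison with the literature.}
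Kac's question \cite{Kac} has a negative answer in general \cite{Sunada,GWW}. The classical positive results for infinite-dimensional analytic classes are due to Zelditch, for surfaces of revolution \cite{Z98} and for plane domains with a mirror symmetry \cite{Z09}. They use wave invariants and recover a function of one variable, within a class defined by symmetry and nondegeneracy. Theorem \ref{thm:main} recovers a function of two variables from heat invariants alone, with no symmetry. We know of no earlier theorem of this kind for singular metrics.

Separating the two sides of an extremum by means of the sums $\sum|\beta'|^{-1}$ and $\sum|\beta'|$ is an idea taken from the one-dimensional semiclassical inverse problem \cite{CdV11,GW12}; see \cite{FHS26} for an inductive recovery of lower order terms in that problem. Generic two-dimensional potentials without symmetry are treated in \cite{Gen26}. In these works the data are the spectra of a whole family of operators, while we use a single spectrum.

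For constant $\beta$, Weyl laws go back to \cite{VS74}; see also \cite{CPR24,CDHDT24}, and \cite{Yin26} for a pseudodifferential calculus. Inverse problems on gas giants with other kinds of data are studied in \cite{dHIKM24} and, for a variable exponent, in \cite{IK26}. Our splitting of the heat trace at $x=\sqrt t$ is a smooth version of the $(J+K)$-decomposition of \cite{CHT22}, and the Mellin analysis is in the tradition of \cite{BS91}. Branch points of zeta functions are known to arise in a different way from non-Friedrichs extensions on cones \cite{KLP}.

\paragraph{Examples and motivation.}
On the annulus $[0,1]\times\mathbb S^1$, the variable-exponent Grushin metrics
$$
dx^2+x^{-\beta_1(y)}(1-x)^{-\beta_2(y)}e^{2\varphi(x,y)}dy^2
$$
are globally analytic for all analytic $\beta_1,\beta_2>0$ and $\varphi$. On the closed unit disk, any analytic function $b$ that is positive on the circle defines the globally analytic metric
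$$
d\varrho^2+\varrho^2\exp\Big(\int_0^\varrho\frac{2\tau\,b(\tau e^{iy})}{1-\tau^2}\,d\tau\Big)dy^2,
$$
for which $x=1-\varrho$ and $\beta=b|_{\mathbb S^1}$. Under (H1) and (H2), its spectrum determines $b$ up to a rotation or a reflection. In the acoustic model of \cite{CDHDT24,CDT26}, the exponent describes the equation of state at the surface of a planet. Corollary \ref{cor:law} then gives the $h_0$-area occupied by each range of large exponents.

\subsection{Why a variable exponent helps}

This discussion is heuristic and plays no role in the proofs. At distance $r=\sqrt t$ from $M$, heat spreads over a tangential length $r^{\theta(y)}$. A term involving $j$ tangential derivatives and $k$ derivatives in $x$ therefore has size $r^{k+(j-n)\theta(y)}=t^{-s_{jk}(y)}$. If $\beta$ is constant, the pair $(j,k)$ produces one number. If $\beta$ varies, different level sets produce different powers of $t$, and $(j,k)$ produces a function. On a surface, a level set near an extremum consists of two points. The cases $j=0$ and $j=2$ then give two equations for the two values of $\partial_x^kh(0,\cdot)$ at these points.

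This count also indicates the limits of the method. In case (a), a Taylor coefficient in $u$ has the same weight as a tangential derivative, so the two indices merge. We do not claim Theorem \ref{thm:main} for that class, or for $n\geq2$. We also do not identify $\mathcal E$ explicitly.

\section{Proof of Theorem \ref{thm:heat}}

\paragraph{Strategy of the proof.}
Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$, and let $\psi(\rho)=-\rho\chi'(\rho)$. The contribution of the scale $x\simeq r$ to $\Gamma\zeta$ is
\begin{equation}\label{eq:Z}
\cZ(s,r)=\Tr\big(\chi(x/r)e^{-r^2\triangle_g}\big)+\frac12\int_0^1T^{s-1}\Tr\big(\psi(x/r)e^{-Tr^2\triangle_g}\big)\,dT .
\end{equation}
By the interior heat expansion, $\cZ$ is meromorphic in $s$, with simple poles in $\cS$. We expand it as $r\to0$ by rescaling around each boundary point and applying Taylor's formula. The main point is that heat traces depend smoothly on the exponent.

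\paragraph{Parameters used in the proof.}
Around $y_0\in M$, the small parameters are $r$, $\hbar=r^{\theta(y_0)}$ and $\sigma=\hbar\ln r$. We treat them as independent variables. The rescaled domain has a large size $R$, eventually equal to $|\ln r|^2$. Constants $C,c>0$ may depend on the number of derivatives taken, but not on $R$ or $T$. Unless stated otherwise, estimates in $s$ are uniform in vertical strips, at a fixed positive distance from $\cS$. Every Laplacian is a Friedrichs realization.

\subsection{Model families}

\begin{definition}
Let $\Omega_R=(0,R)_\rho\times B_R$, where $B_R\ni z$ is an $n$-dimensional cube or flat torus of side between $1$ and $R^C$. Let $p$ range over a convex set $P_R$ of bounded diameter that contains a ball of radius $R^{-C}$. The family of metrics
$$
g_p=G_p(\rho,z)\big(d\rho,\rho^{-\beta_p(z)/2}dz\big)
$$
on $\Omega_R$ is \emph{tame} if:
\begin{itemize}
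\item $-1/n\leq\beta_p\leq C$ and $R^{-C}\leq G_p\leq R^C$;
\item all derivatives of $\beta_p$ and $G_p$ under $\partial_p$, $\partial_z$, $\rho\partial_\rho$ are $\bigO(R^C)$, and they are $\bigO(R^C\rho^{1/3})$ when $\rho\partial_\rho$ occurs.
\end{itemize}
\end{definition}

We will often use the Landau--Kolmogorov interpolation inequality on $P_R$:
\begin{equation}\label{eq:interp}
\|F\|_{C^k(P_R)}^2\leq R^C\,\|F\|_{C^0(P_R)}\,\|F\|_{C^{2k}(P_R)} .
\end{equation}
The next lemma is proved in Appendix \ref{app:smooth}.

\begin{lemma}\label{lem:smooth}
Let $g_p$ be tame, with Laplacian $\triangle_p$. Let $w_p$ be $\chi(\rho)f_p(z)$ or $\psi(\rho)f_p(z)$, where $f_p$ and its $p$-derivatives are $\bigO(R^C)$. Then $\Tr(1+\triangle_p)^{-N}\leq R^C$ for some fixed $N$. Moreover, $\Tr(w_pe^{-T\triangle_p})$ is smooth in $p$, and all its $p$-derivatives are $\bigO((R/T)^C)$ for $0<T\leq1$.
\end{lemma}

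\begin{lemma}\label{lem:local}
Let $\Omega$ be an open subset of a Riemannian manifold $Y$. Let $w$ be bounded, with $\dist(\supp w,Y\setminus\Omega)\geq L\geq L_0>0$. Then, for $0<T\leq1$,
$$
\big|\Tr(we^{-T\triangle_Y})-\Tr(we^{-T\triangle_\Omega})\big|\leq C_{N,L_0}\|w\|_\infty\,e^{-cL^2/T}\Tr(1+\triangle_Y)^{-N}.
$$
\end{lemma}

\begin{proof}
We follow \cite{CGT}. Finite propagation speed holds for Friedrichs Laplacians without any completeness assumption \cite{Sikora}. Hence $\cos(\tau\sqrt\triangle)\,w$ is the same operator for $Y$ and $\Omega$ when $|\tau|<L$. In the formula $e^{-T\lambda^2}=(4\pi T)^{-1/2}\int e^{-\tau^2/4T}\cos(\tau\lambda)\,d\tau$, insert a smooth cutoff supported in $|\tau|<L$ and equal to $1$ for $|\tau|\leq L/2$. The remainder is $\bigO(e^{-cL^2/T}(1+\lambda^2)^{-N})$. It remains to note that $\Tr(1+\triangle_\Omega)^{-N}\leq\Tr(1+\triangle_Y)^{-N}$.
\end{proof}

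Fix a smooth domain $\mathcal O\Subset\{\rho>1/2\}$ containing $[1,2]\times\{|z|\leq2\}$. We say that a tame family, together with $f_p$, is \emph{local} if:
\begin{itemize}
\item $C^{-1}\leq G_p\leq C$, and $B_R=(-R^\gamma,R^\gamma)^n$ with a fixed $\gamma\geq2+\frac12\sup\beta_p$;
\item $\supp f_p\subset\{|z|\leq2\}$, and $g_p$, $f_p$ are bounded in $C^\infty(P_R\times\overline{\mathcal O})$ uniformly in $R$.
\end{itemize}
For such a family we set
\begin{equation}\label{eq:ZR}
Z^R(s;p)=\Tr\big(\chi f_pe^{-\triangle_p}\big)+\frac12\int_0^1T^{s-1}\Tr\big(\psi f_pe^{-T\triangle_p}\big)\,dT .
\end{equation}

\begin{lemma}\label{lem:ZR}
The function $Z^R$ is meromorphic in $s$ with simple poles in $\cS$. It is smooth in $p$, with all derivatives $\bigO(R^C)$. Assume moreover that $\beta_p\geq0$, and that the families for different values of $R$ are restrictions of one another. Then $Z^{R'}-Z^R=\bigO(e^{-R})$ on $P_{R'}$ for $R\leq R'\leq2R$, together with all $p$-derivatives.
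\end{lemma}

\begin{proof}
Let $E^R(T)=\Tr(\psi f_pe^{-T\triangle_p})$, and let $E^{\mathcal O}(T)$ be the same trace on $\mathcal O$. The latter has the classical expansion in powers $T^{i-(n+1)/2}$, $i\in\N$, smoothly in $p$. By Lemma \ref{lem:local}, $E^R-E^{\mathcal O}=\bigO(R^Ce^{-c/T})$. By Lemma \ref{lem:smooth} and \eqref{eq:interp}, the $p$-derivatives of this difference satisfy bounds of the same form. This proves the first two assertions.

If $\beta_p\geq0$, then $\rho^{-\beta_p/2}\geq R^{2-\gamma}$ on $\Omega_R$. The supports of the weights are then at distance at least $cR$ from the complement of $\Omega_R$. The last assertion follows from Lemma \ref{lem:local} and \eqref{eq:interp}.
\end{proof}

\subsection{Expansion at small scales}

\begin{proposition}\label{prop:exp}
As $r\to0$,
\begin{equation}\label{eq:exp}
\cZ(s,r)\sim\sum_{j,k\geq0}\int_Mr^{k+(j-n)\theta(y)}P_{jk}(s,y,\ln r)\,d\vol_{h_0}(y),
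\end{equation}
meaning that the remainder is $\bigO(r^N)$, for any given $N$, once enough terms are taken. Each $P_{jk}$ is a polynomial of degree at most $j$ in $\ln r$. Its coefficients are smooth in $y$ and meromorphic in $s$ with simple poles in $\cS$, and they are bounded in vertical strips away from $\cS$.
\end{proposition}

\begin{proof}
Let $(\pi_\iota)$ be a partition of unity on $M$ subordinate to coordinate cubes. Let $\vartheta\in C_0^\infty(\{|z|<1\})$ be even and nonnegative, with integral $1$. We insert in \eqref{eq:Z} the identity
$$
1=\sum_\iota\int\pi_\iota(y)\,r^{-n\theta(y)}\,\vartheta\big(r^{-\theta(y)}(y-y_0)\big)\,dy_0 .
$$
For fixed $\iota$ and $y_0$, put $x=r\rho$, $y=y_0+\hbar z$ and
$$
\omega=r^{\theta(y_0)-\theta(y)}=\exp\Big(-\sigma\int_0^1z\cdot\nabla\theta(y_0+\tau\hbar z)\,d\tau\Big).
$$
The integrand above becomes $\hbar^{-n}f_p(z)$, with $f_p=\pi_\iota(y)\,\omega^n\vartheta(\omega z)$, and
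$$
r^{-2}g=G\Big(y,\ r\rho,\ \hbar\omega^{-1}\rho^{\theta(y)},\ \omega^{-1}\rho^{\theta(y)}(\sigma+\hbar\ln\rho)\Big)\big(d\rho,\ \omega\rho^{-\beta(y)/2}dz\big).
$$
Now regard $p=(y_0,r,\hbar,\sigma)$ as a free parameter, with $|r|+|\hbar|+|\sigma|\leq R^{-C_0}$. For $C_0$ large, these formulas define a local family with $\beta_p\geq0$.

Take $R=|\ln r|^2$. For $r$ small, the true value of $p$ belongs to $P_R$, and $\Omega_R$ is an open subset of $(X,r^{-2}g)$. Since $\Tr(1+r^2\triangle_g)^{-N}\leq r^{-C}$ for $N$ large, Lemma \ref{lem:local} gives
\begin{equation}\label{eq:loc}
\cZ(s,r)=\sum_\iota\int\hbar^{-n}Z_\iota^R(s;y_0,r,\hbar,\sigma)\,dy_0+\bigO(r^\infty).
\end{equation}
Apply Taylor's formula of order $J$ in $(r,\hbar,\sigma)$. By Lemma \ref{lem:ZR}, the remainder is $\bigO(R^C|r\ln r|^J)$. By the same lemma, the coefficients converge in $C^\infty$ as $R\to+\infty$, with an error $\bigO(e^{-R})=\bigO(r^\infty)$. The monomials $r^k\hbar^{j-l}\sigma^l$, $0\leq l\leq j$, make up the term $(j,k)$ of \eqref{eq:exp}.
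\end{proof}

\subsection{The Mellin transform}\label{sec:mellin}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
Fix $r_0>0$ small. For $t<r_0^2$,
$$
\chi(x/r_0)=\chi(x/\sqrt t)+\int_{\sqrt t}^{r_0}\psi(x/r)\,\frac{dr}r .
$$
Therefore, for $\re s$ large,
\begin{equation}\label{eq:mellin}
\Gamma(s)\zeta(s)=2\int_0^{r_0}r^{2s}\cZ(s,r)\,\frac{dr}r+H(s).
\end{equation}
The function $H$ collects the times $t>r_0^2$ and the weight $1-\chi(x/r_0)$. It is meromorphic, with simple poles in $\cS$.

Insert \eqref{eq:exp} in \eqref{eq:mellin}, and use
$$
2\int_0^{r_0}r^{2(s-s_{jk})}(\ln r)^l\,\frac{dr}r=\Big(\frac{\partial_s}2\Big)^l\,\frac{r_0^{2(s-s_{jk})}}{s-s_{jk}} .
$$
In any prescribed right half-plane, the remainder is meromorphic with simple poles in $\cS$, provided enough terms are taken. This continues $\Gamma\zeta$ to $\C\setminus\Sigma$. In each vertical strip, $\Gamma\zeta$ is $\bigO(|\im s|^{-C})$ for $|\im s|\leq1$, so its boundary values exist. Since $(s-s_{jk}(y))^{-1}$ has jump $\delta_{s_{jk}(y)}$, items 1 and 3 follow.

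For $|\im s|\geq1$, the function $\Gamma\zeta$ is bounded in vertical strips, and it decays exponentially when $\re s$ is large. By the Phragm\'en--Lindel\"of principle, it decays rapidly in every vertical strip. Let $\tilde f$ be an extension of $f$ with bounded derivatives, equal to $1$ for $\re s\geq-N$ and to $0$ for $\re s\ll0$, with $\bar\partial\tilde f=\bigO(|\im s|^\infty)$. By Mellin inversion and Stokes' formula, $\Tr e^{-t\triangle_g}-\langle\nu,ft^{-s}\rangle$ is a constant times the area integral of $(\bar\partial\tilde f)\,\Gamma\zeta\,t^{-s}$. This integral is $\bigO(t^N)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\paragraph{Strategy of the proof.}
We first describe the terms $j=0$ and $j=2$ of \eqref{eq:exp}. Their supports in $s$ overlap with those of other terms, but (H2) allows us to isolate their singularities. These singularities determine $\beta$, and then the Taylor coefficients of $h$ one after the other. Analytic continuation gives the global statement.

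In this section $n=1$, $y$ is the $h_0$-arclength, and
$$
g=dx^2+x^{-\beta(y)}e^{2\varphi(x,y)}dy^2,\qquad\varphi\sim\sum_{m\geq1}\varphi_m(y)\,x^m .
$$

\subsection{The terms with at most two tangential derivatives}

In this subsection, $\beta\geq0$ and $\varphi$ need only be smooth.

\begin{proposition}\label{prop:struct}
The expansion \eqref{eq:exp} can be written with $P_{jk}=0$ for odd $j$, and with
\begin{align*}
P_{00}&=A_0(s,\beta), & P_{20}&=B_0(s,\beta)\,\beta'^2,\\
P_{0k}&=A_k(s,\beta)\,\varphi_k+\cdots, & P_{2k}&=B_k(s,\beta)\,\beta'\varphi_k'+C_k(s,\beta)\,\beta'^2\varphi_k+\cdots\qquad(k\geq1).
\end{align*}
The dots are universal expressions in $s$, in $\beta,\varphi_1,\dots,\varphi_{k-1}$ and in their first derivatives, and contain no $\ln r$. The coefficients are universal, smooth in $\beta\in[0,+\infty)$, and meromorphic in $s$ with simple poles in $\cS=1-\N$.
\end{proposition}

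\begin{proof}
We repeat the proof of Proposition \ref{prop:exp} in the coordinates given by $\rho=x/r$ and $dz=r^{-\theta(y)}dy$, with the partition of unity $\int\vartheta(z-z_0)\,dz_0=1$. In these coordinates,
$$
r^{-2}g=d\rho^2+\rho^{-\beta}e^{2\varphi(r\rho,y)}dz^2,\qquad\partial_z=D:=r^{\theta(y)}\partial_y .
$$
Translate $z_0$ to $0$. The Taylor coefficients of $\beta$ and $\varphi$ in $(\rho,z)$ are then given by
\begin{equation}\label{eq:jets}
b=\beta,\qquad b_i=D^i\beta\quad(i\geq1),\qquad e_{im}=r^mD^i\varphi_m\quad(i\geq0,\ m\geq1).
\end{equation}
Assign the weight $(i,0)$ to $b_i$ and $(i,m)$ to $e_{im}$. A monomial of weight $(j,k)$ equals $r^{k+j\theta}$ times a polynomial in $\ln r$ of degree at most $j$.

On $\Omega_R$, with $R=|\ln r|^2$, replace $\beta$ and $\varphi$ by their Taylor polynomials of degree less than $J$. This changes them by $\bigO(r^{J-1})$ in $C^\infty$. It changes $Z^R$ by $\bigO(R^Cr^{J-1})$, as one sees by applying Lemma \ref{lem:ZR} to the affine family in the direction of $r^{1-J}$ times the difference.

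The polynomial data form a local family, with parameters $b\geq0$ and $\epsilon=(b_i,e_{im})$, $|\epsilon|\leq R^{-C_0}$. We apply the last part of Lemma \ref{lem:ZR} on the convex subset where the polynomial exponent is nonnegative on $B_{2R}$. It shows that the Taylor coefficients of $Z^R$ at $\epsilon=0$ converge, with error $\bigO(e^{-R})$, to universal functions of $(s,b)$ that are smooth for $b\geq0$. Consequently,
$$
\cZ(s,r)\sim\sum_{j,k}\int_M\mathcal P_{jk}(s,b;\epsilon)\,dz,
$$
where $\mathcal P_{jk}$ is a universal polynomial of weight $(j,k)$ in $\epsilon$, evaluated at \eqref{eq:jets}.

The symmetry $z\mapsto-z$ removes the odd values of $j$. For $j=2$, we integrate the second derivatives by parts in $z$. What remains is a quadratic form in the first derivatives, and it contains no logarithm. Finally, a monomial of weight $(j,k)$ that involves $\varphi_k$ is linear in it and involves no other $\varphi_m$.
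\end{proof}

For $b>0$ with $b\notin2\Z$, and $\theta=1+b/2$, set
$$
\mathsf A_k(b)=A_k\Big(\frac{\theta-k}2,b\Big),\qquad
\mathsf B_k(b)=B_k\Big(-\frac{\theta+k}2,b\Big),\qquad
\mathsf C_k(b)=C_k\Big(-\frac{\theta+k}2,b\Big).
$$
The following result is proved in Appendices \ref{app:qa} and \ref{app:nonzero}.

\begin{proposition}\label{prop:zeros}
For every $k\geq0$, all zeros of $\mathsf A_k$ and $\mathsf B_k$ have finite order.
\end{proposition}

These zeros are therefore isolated. We define $\mathcal E$ as the countable set consisting of all of them and of the positive rational numbers.

\subsection{Isolating the singularities}

From now on, the two surfaces are those of Theorem \ref{thm:main}, and tildes refer to $\tilde X$. We write $\beta_0=\beta(y_0)$ and $\theta_0=\theta(y_0)$; both are irrational. Let $\cC$ be the finite set of critical values of $\theta$ on those boundary circles where it is not constant.

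Let $\nu_{jk}$ be the contribution of $P_{jk}$ to $\nu$ on $\R\setminus\cS$. By Section \ref{sec:mellin}, for $j\in\{0,2\}$ it is the image of the measure $P_{jk}(s_{jk}(y),y)\,dy$ under $s_{jk}$.

We say that a distribution is \emph{singular at} an irrational number $\tau$ if its restriction to a punctured neighborhood of $s=\tau/2$ has no smooth extension across that point. Circles on which $\beta$ is constant contribute locally finite sums of point-supported distributions, so they create no such singularity. Hence $\nu_{jk}$ can be singular only at points of $(1-j)\cC-k$.

\begin{lemma}\label{lem:sing}
For either surface, if $c\in\cC$ is irrational, then $\nu_{00}$ is singular at $c$ and $\nu_{20}$ is singular at $-c$.
\end{lemma}

\begin{proof}
In the variable $b$, these measures have densities
$$
\mathsf A_0(b)\sum_{\beta(y)=b}|\beta'(y)|^{-1}\qquad\text{and}\qquad\mathsf B_0(b)\sum_{\beta(y)=b}|\beta'(y)| .
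$$
Let $b_*=2c-2$. Regular preimages of $b_*$ contribute smooth terms. At a critical point where $\beta-b_*$ vanishes to order $d\geq2$, each branch satisfies $|\beta'|\sim\mathrm{const}\,|b-b_*|^{1-1/d}$. All these contributions are positive. So, on at least one side of $b_*$, the critical part of each sum is equivalent to a nonzero multiple of a non-integer power of $|b-b_*|$. By Proposition \ref{prop:zeros}, this remains true after multiplication by $\mathsf A_0$ or $\mathsf B_0$.
\end{proof}

\begin{lemma}\label{lem:isolate}
For every $k\geq0$, $\nu_{0k}-\tilde\nu_{0k}$ is not singular at $\theta_0-k$, and $\nu_{2k}-\tilde\nu_{2k}$ is not singular at $-\theta_0-k$. Moreover $\theta_0\in\tilde\cC$.
\end{lemma}

\begin{proof}
Only the terms $j=0$ meet the positive axis. Thus $\nu$ can be singular at an irrational $\tau>0$ only if $\tau\in\cC-\N$. By Lemma \ref{lem:sing}, it is singular when $\tau$ is the largest element of $\cC$ in its class modulo $\Z$. The same holds for $\tilde\cC$, and $\nu=\tilde\nu$. Therefore $\cC$ and $\tilde\cC$ meet the same irrational classes, and have the same largest element in each. By (H2), $\theta_0$ is alone in its class in $\cC$, so it is the largest element of this class in $\tilde\cC$.

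Suppose that $(1-j)c\in\pm\theta_0+\Z$ for some $c\in\cC\cup\tilde\cC$. Then $c$ is irrational, hence congruent to some $c'\in\cC$, and $\theta_0\in\Z+\Z c'$. Condition (H2) forces $c'=\theta_0$, and then $1-j=\pm1$. So the singularities in $\theta_0+\Z$ come only from $j=0$, and those in $-\theta_0+\Z$ only from $j=2$. In both cases they come from critical values congruent to $\theta_0$.

Let $c$ be the smallest element of $\tilde\cC\cap(\theta_0+\Z)$. The only term of $\tilde\nu$ that can be singular at $-c$ is $\tilde\nu_{20}$, and it is singular there. Hence $\nu$ is singular at $-c$, which requires $-c\in-\theta_0-\N$. Thus $c=\theta_0$, and $\theta_0$ is alone in its class in $\tilde\cC$ too. For both surfaces, only the term $(0,k)$ can be singular at $\theta_0-k$, and only the term $(2,k)$ at $-\theta_0-k$.
\end{proof}

\subsection{Determination of the collar}

\begin{proof}[Proof of the first item of Theorem \ref{thm:main}]
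We treat the case of a local maximum; a minimum is handled in the same way. For $b<\beta_0$ close to $\beta_0$, let $y_-(b)<y_0<y_+(b)$ be the nearby solutions of $\beta=b$, and let $v_\pm=|\beta'(y_\pm)|$. These are convergent Puiseux series in $\beta_0-b$. If $d$ is the order of vanishing of $\beta-\beta_0$ at $y_0$, then
\begin{equation}\label{eq:v}
v_+\sim v_-\sim\mathrm{const}\,(\beta_0-b)^{1-1/d}.
\end{equation}
We will use two elementary facts: a smooth function vanishing for $b>\beta_0$ is flat at $\beta_0$, and a flat convergent Puiseux series is zero.

\medskip\noindent
\emph{Step 1: the exponent.}
Let $I_{\pm}(b)=\sum|\beta'(y)|^{\pm1}$, the sum being over the solutions of $\beta(y)=b$ near the isolated critical points of level $\beta_0$. Define $\tilde I_\pm$ in the same way. By Lemma \ref{lem:isolate}, and because $\mathsf A_0(\beta_0)\mathsf B_0(\beta_0)\neq0$, the differences $I_\pm-\tilde I_\pm$ extend smoothly across $\beta_0$.

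By (H2), $y_0$ is the only critical point of $\beta$ of level $\beta_0$. So $I_-=0$ for $b>\beta_0$, and $\tilde I_-$ is bounded there. It follows that all isolated critical points of $\tilde\beta$ of level $\beta_0$ are local maxima. Let $K\geq1$ be their number. The two facts above now give $I_\pm=\tilde I_\pm$.

By \eqref{eq:v}, $I_+I_-\to4$ as $b\uparrow\beta_0$. By the Cauchy--Schwarz inequality, $\tilde I_+\tilde I_-\geq(2K)^2$. Hence $K=1$, and we call this point $\tilde y_0$.

The pairs $(v_+,v_-)$ and $(\tilde v_+,\tilde v_-)$ have the same sum and the same product. By analyticity, after reversing the orientation of $\tilde M$ if necessary, $v_\pm=\tilde v_\pm$. Take $y_0$ and $\tilde y_0$ as origins. Since $y_\pm(b)=\pm\int_b^{\beta_0}v_\pm^{-1}$, we obtain $\beta=\tilde\beta$ near $0$.

\medskip\noindent
\emph{Step 2: the coefficients $\varphi_k$.}
Assume that $\varphi_m=\tilde\varphi_m$ near $0$ for $m<k$. Let $\delta_\pm(b)=(\varphi_k-\tilde\varphi_k)(y_\pm(b))$, and let a dot denote $d/db$. By Proposition \ref{prop:struct} and Lemma \ref{lem:isolate}, the two functions
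\begin{equation}\label{eq:two}
\mathsf A_k\Big(\frac{\delta_+}{v_+}+\frac{\delta_-}{v_-}\Big),\qquad
\mathsf B_k\big(v_+\dot\delta_++v_-\dot\delta_-\big)+\mathsf C_k\big(v_+\delta_++v_-\delta_-\big)
\end{equation}
are flat at $\beta_0$. Since $\mathsf A_k(\beta_0)\neq0$, the first gives $\delta_\pm=\pm Fv_\pm$ for a Puiseux series $F$. With $V=v_+^2-v_-^2$, the second becomes
$$
\mathsf B_k\big(V\dot F+\tfrac12\dot VF\big)+\mathsf C_kVF .
$$
By (H1), $V\neq0$. By \eqref{eq:v}, its leading exponent $e$ satisfies $e>2-2/d$.

Suppose that $F\neq0$, with leading exponent $a$. The coefficient of $(\beta_0-b)^{a+e-1}$ in the last expression is a nonzero multiple of $\mathsf B_k(\beta_0)(a+e/2)$. Hence $a=-e/2$. But then $\delta_+=Fv_+$ has the leading exponent $1-1/d-e/2<0$, although it is bounded. Therefore $F=0$ and $\varphi_k=\tilde\varphi_k$ near $0$.

\medskip
View the data as periodic analytic functions of $y\in\R$. We have shown that $\beta=\tilde\beta$ on $\R$, and that $\varphi=\tilde\varphi$ for small $x$. For either surface, the length of the circle is the smallest positive critical point of level $\beta_0$. The two lengths are thus equal, and the collars are isometric.
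\end{proof}

\subsection{From the collar to the surface}

\begin{proof}[Proof of the second item of Theorem \ref{thm:main}]
Consider the space of germs of local isometries from $X\setminus M$ to $\tilde X\setminus\tilde M$. Let $\mathcal G$ be its connected component containing the germs of the collar isometry $\Psi$. Let $\pi$ and $\tilde\pi$ be the source and target maps.

We claim that they are coverings. The Gauss curvatures $K_g$ and $K_{\tilde g}$ tend to $-\infty$ at the boundary, because $K_g\sim-\beta(\beta+2)/(4x^2)$ and $\beta>0$. Moreover $K_g\circ\pi=K_{\tilde g}\circ\tilde\pi$. So the germs whose source lies in a given compact set have their targets in a compact set. By analyticity, these germs extend, through the exponential maps, to balls of a uniform radius \cite[Chapter VI, Section 6]{KN}. Small balls are thus evenly covered by $\pi$. The same argument applies to $\tilde\pi$.

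The distance from a point to the boundary is the supremum of the times for which all unit geodesics from this point exist. This quantity is preserved by Riemannian coverings. Hence a germ in $\mathcal G$ at $(x_1,y_0)$, with $x_1$ small, preserves $x$ and $\nabla x=\partial_x$. It therefore has the form $(x,y)\mapsto(x,f(y))$, with
$$
x^{-\beta(y)}e^{2\varphi(x,y)}=x^{-\tilde\beta(f(y))}e^{2\tilde\varphi(x,f(y))}f'(y)^2 .
$$
This identity extends analytically to all small $x>0$. Letting $x\to0$ gives $\beta=\tilde\beta\circ f$ and $|f'|=1$. Step 1 forces $f(y_0)=\tilde y_0$, and (H1) fixes the orientation. The germ is thus that of $\Psi$, and $\pi$ has one sheet. Symmetrically, $\tilde\pi$ has one sheet. The map $\tilde\pi\circ\pi^{-1}$ is the required isometry.
\end{proof}

\section{Proof of Corollary \ref{cor:law}}

\begin{proof}
Let $s_0=\frac{n+1}2$ and $\theta_{\max}=1+\bmax/2$. The half-line $\{2s>n\theta_{\max}-1\}$ meets no $s_{jk}(M)$ other than $s_{00}(M)$, and it contains no point of $\cS$ other than $s_0$. By Section \ref{sec:mellin}, on this half-line,
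\begin{equation}\label{eq:top}
(s-s_0)\,\nu=(n\theta/2)_*\big(c_n\,d\vol_{h_0}\big),\qquad c_n(y)=\big[(s-s_0)P_{00}(s,y)\big]_{s=n\theta(y)/2}.
\end{equation}
We show that $c_n$ is a positive function of $\beta$ alone.

Let $e(T,\rho)$ be the diagonal of the heat kernel of $d\rho^2+\rho^{-\beta}|dz|^2$ on $(0,+\infty)\times\R^n$, with $\beta$ constant, and let $d\mu=\rho^{-n\beta/2}d\rho$. Letting $R\to+\infty$ in \eqref{eq:ZR} at $r=\hbar=\sigma=0$ gives
$$
P_{00}=\int\chi\,e(1,\cdot)\,d\mu+\frac12\int_0^1T^{s-1}\int\psi\,e(T,\cdot)\,d\mu\,dT .
$$
We have $e(T,\rho)=T^{-s_0}e(1,\rho/\sqrt T)$, and $e(1,\rho)=(4\pi)^{-s_0}+\bigO(\rho^{-2})$ at infinity. We also have $\frac12\int_0^1\psi(\sqrt T\rho)\,dT/T=1-\chi(\rho)$.

If $\beta=\beta_c$, then $c_n=\frac12(4\pi)^{-s_0}\int\psi\,d\mu>0$. If $\beta>\beta_c$, the formulas above give $P_{00}=\int e(1,\cdot)\,d\mu>0$ at $s=n\theta/2>s_0$. If $\beta<\beta_c$, the function $(4\pi T)^{-s_0}$ contributes zero at $s=n\theta/2$, because $\int\psi\,d\mu=(1-n\beta/2)\int\chi\,d\mu$. In this case we get
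\begin{equation}\label{eq:sub}
P_{00}\big|_{s=n\theta/2}=\int_0^{+\infty}\big(e(1,\rho)-(4\pi)^{-s_0}\big)\,d\mu .
\end{equation}

The function $\rho^{-\beta/2}$ is convex, so each region $\{\rho>\delta\}$ embeds in a complete, simply connected warped product of nonpositive curvature. On such a manifold, the diagonal of the heat kernel is at most the Euclidean one \cite{DGM}. By domain monotonicity, the integrand of \eqref{eq:sub} is nonpositive. It is not identically zero: the scalar curvature is negative if $\beta>0$, and the kernel is explicit if $\beta=0$. Since $n\theta/2<s_0$, we again find $c_n>0$.

The largest point of the support of $(s-s_0)\nu$ is therefore $n\theta_{\max}/2$. Dividing \eqref{eq:top} by $c_n$ gives $\beta_*\vol_{h_0}$ on the stated interval. If $M$ is connected and $\beta$ is not constant, then $\supp\nu$ contains an interval, so $\zeta$ is not meromorphic.
\end{proof}

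\appendix

\section{Appendix}

\subsection{Smooth dependence on the exponent}\label{app:smooth}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
\emph{Step 1: a fixed form domain.}
Choose a smooth function $\kappa(\xi)$ on $(0,+\infty)$ with $0\leq\xi\kappa'\leq1$, $\xi\kappa'=1$ near $0$, and $\kappa=0$ for $\xi\geq1/2$. With $\theta=1+\beta_p(z)/2$, define a new coordinate $\xi$ by
$$
\rho=\xi\Lambda,\qquad\Lambda=e^{(1/\theta-1)\kappa(\xi)} .
$$
Then $\chi(\rho)=\chi(\xi)$ and $\psi(\rho)=\psi(\xi)$. Moreover $g_p=\Lambda^2\bar g_p$, where
\begin{equation}\label{eq:gbar}
\bar g_p=G_p(\xi\Lambda,z)\Big(\big(1+(\tfrac1\theta-1)\xi\kappa'\big)d\xi+\xi\kappa\,d\tfrac1\theta,\ \ (\xi e^{-\kappa})^{1-\theta}dz\Big).
\end{equation}
Since $\xi e^{-\kappa}$ is constant near $0$, we have $R^{-C}\leq\bar g_p\leq R^C$. The $p$-derivatives of $\bar g_p$ are $\bigO(R^C)$, because the factor $\rho^{1/3}$ in the definition of tameness absorbs the powers of $\kappa$. The function $\Lambda^2$ and its $p$-derivatives are $\bigO(R^C\xi^{-\alpha'})$ for a fixed $\alpha'\in(0,2)$.

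Writing functions as $\Lambda^{-(n-1)/2}v$, the energy and the squared norm become
$$
\mathsf q_p(v)=\int\Big|dv-\frac{n-1}2\,v\,d\ln\Lambda\Big|^2_{\bar g_p}d\vol_{\bar g_p},\qquad
\mathsf m_p(v)=\int\Lambda^2|v|^2\,d\vol_{\bar g_p}.
$$
The $\xi$-component in $\mathsf q_p$ is $\partial_\xi v+Wv$, where $W=\frac{n-1}2(1-\frac1\theta)\kappa'\geq-\frac1{4\xi}$. For compactly supported $v$, an integration by parts gives
$$
\re\int(\partial_\xi v+Wv)\,\frac{\bar v}\xi\,d\xi\geq\frac14\int\frac{|v|^2}{\xi^2}\,d\xi .
$$
Hence $\|v/\xi\|\leq4\|\partial_\xi v+Wv\|$. It follows that $\mathsf q_p$ is equivalent, with constants $R^C$, to the squared norm of the Euclidean space $\mathcal H=H_0^1(\Omega_R)$. So $\mathcal H$ is the form domain for every $p$.

\medskip\noindent
\emph{Step 2: the trace.}
Let $\mathsf Q$, $\mathsf M$, $\mathsf M^w$ be the operators on $\mathcal H$ representing $\mathsf q_p$, $\mathsf m_p$, and $\mathsf m_p$ with the weight $w_p$ inserted. By Hardy's inequality, $\mathsf Q$ is smooth in $p$ in operator norm, with derivatives $\bigO(R^C)$. The same holds for $\mathsf Q^{-1/2}$.

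For $\delta>0$ we have $\xi^{-\alpha'}\leq\delta^{2-\alpha'}\xi^{-2}+\delta^{-\alpha'}$. The $j$-th eigenvalue of the form $\int\xi^{-\alpha'}|v|^2$ on $\mathcal H$ is therefore at most $4\delta^{2-\alpha'}+\delta^{-\alpha'}R^Cj^{-2/(n+1)}$. For a suitable $\delta$ this is at most $R^Cj^{-c}$. Thus $\mathsf M$ and $\mathsf M^w$ are smooth in $p$ with values in a Schatten class of some fixed order $N$, with derivatives $\bigO(R^C)$.

The operator $S=\mathsf Q^{-1/2}\mathsf M\mathsf Q^{-1/2}$ has the eigenvalues of $\triangle_p^{-1}$, which proves the first claim. Moreover,
$$
\Tr(w_pe^{-T\triangle_p})=\Tr\big(\mathsf Q^{-1/2}\mathsf M^w\mathsf Q^{-1/2}\,S^NF_T(S)\big),\qquad F_T(\tau)=\tau^{-N-1}e^{-T/\tau}.
$$
Extended by $0$ to $\tau\leq0$, the function $F_T$ is smooth, with Sobolev norms $\bigO(T^{-C})$. By Fourier inversion and Duhamel's formula, $F_T(S)$ is smooth in $p$ in operator norm, with derivatives $\bigO((R/T)^C)$. Since $S^N$ is smooth in trace norm, the lemma follows.
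\end{proof}

\subsection{Quasi-analyticity of the coefficients}\label{app:qa}

We return to $n=1$ and to the polynomial family, with parameters $p=(b,\epsilon)$, from the proof of Proposition \ref{prop:struct}. A complex exponent destroys sectoriality, so we prove an estimate slightly weaker than analyticity.

\begin{lemma}\label{lem:qa}
Let $F(s,b)$ be the limit of a Taylor coefficient of $Z^R$ at $\epsilon=0$. On each compact subset of $(\C\setminus\cS)\times(0,+\infty)$ there is $C$ such that
\begin{equation}\label{eq:denjoy}
|\partial_b^lF|\leq C^{l+1}\,l!\,\big(\ln(l+2)\big)^l\qquad\forall l\in\N .
\end{equation}
\end{lemma}

\begin{proof}
Let $b_*$ lie in a compact subset of $(0,+\infty)$, let $p_*=(b_*,0)$, and consider the complex polydisk
$$
\Pi_R=\{|b-b_*|\leq c_0/\ln R,\ |\epsilon|\leq R^{-C_0}\},
$$
with $c_0$ small and $C_0$ large. We construct a function $\hat Z^R$ that is holomorphic and $\bigO(R^C)$ on $\Pi_R$, and that equals $Z^R+\bigO(e^{-cR})$ at real points.

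By \eqref{eq:gbar}, the forms $\mathsf q_p$ and $\mathsf m_p$ extend holomorphically to $\Pi_R$. Since $|\ln(\xi e^{-\kappa})|\leq C\ln R$, we have $|\mathsf q_p-\mathsf q_{p_*}|\leq Cc_0\,\mathsf q_{p_*}$. Fix a large $C_1$. For $\xi\geq R^{-C_1}$, the ratio $\Lambda_p/\Lambda_{p_*}$ is $1+\bigO(c_0)$. For $\xi\leq R^{-C_1}$, we use $|\Lambda_p|^2\leq CR^{-C_1(2-\alpha')}\xi^{-2}$ and Hardy's inequality. Together these give
$$
|\mathsf m_p-\mathsf m_{p_*}|\leq Cc_0\,\mathsf m_{p_*}+R^{-3}\mathsf q_{p_*}.
$$

Let $\mu$ lie on the contour $-1+\R^+e^{\pm i\pi/4}$, where $\lambda+|\mu|\leq C|\lambda-\mu|$ for all $\lambda\geq0$. If $|\mu|\leq R^2$, the perturbation of $\mathsf q_{p_*}-\mu\mathsf m_{p_*}$ is small relative to $\mathsf q_{p_*}+|\mu|\mathsf m_{p_*}$. By a Neumann series, $(\mathsf Q-\mu\mathsf M)^{-1}$ is holomorphic and $\bigO(R^C)$ on $\Pi_R$. For real $p$, with the appropriate orientation of the contour,
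$$
\Tr(we^{-T\triangle_p})=\frac1{2\pi i}\int\mu^{N+1}e^{-T\mu}\Tr\Big(\mathsf Q^{-1}\mathsf M^w(\mathsf Q^{-1}\mathsf M)^N(\mathsf Q-\mu\mathsf M)^{-1}\mathsf M\Big)\,d\mu .
$$
For $T\geq1/R$, we truncate the contour at $|\mu|=R^2$. The result is holomorphic and $\bigO(R^C)$ on $\Pi_R$, and the error at real points is $\bigO(e^{-cR})$.

This handles the first term of \eqref{eq:ZR}. In the second term, write $E^R=E^{\mathcal O}+(E^R-E^{\mathcal O})$ as in Lemma \ref{lem:ZR}. On $\mathcal O$ the operators form a holomorphic, uniformly strongly elliptic family. So $E^{\mathcal O}$ is holomorphic in $p$, with a uniform classical expansion. In $E^R-E^{\mathcal O}$, we discard $T<1/R$, at a cost $\bigO(e^{-cR})$, and we use the truncated contour for $T\geq1/R$. This defines $\hat Z^R$.

By Lemma \ref{lem:ZR}, $\hat Z^{2R}-\hat Z^R=\bigO(e^{-cR})$ at the real points of $\Pi_{2R}$. The two-constants theorem, applied in each variable, extends this bound, with a smaller $c$, to the polydisk of half the radii. By \eqref{eq:interp}, the derivatives of $\hat Z^R$ and $Z^R$ at $p_*$ have the same limits. We apply Cauchy's inequalities and sum over $R=2^j$, which gives
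$$
|\partial_b^lF(s,b_*)|\leq C^{l+1}\,l!\sum_{j\geq1}j^le^{-c2^j}.
$$
Splitting the sum at $j=2\log_2(l+2)$ yields \eqref{eq:denjoy}.
\end{proof}

The functions $A_k$ and $B_k$ are linear combinations of such coefficients $F$ and of their first $b$-derivatives. Multiplication by $\sin\pi s$ removes their poles. By the maximum principle and Cauchy's inequalities in $s$, the functions
\begin{equation}\label{eq:sin}
\big[\sin(\pi s)A_k(s,b)\big]_{s=(\theta-k)/2},\qquad\big[\sin(\pi s)B_k(s,b)\big]_{s=-(\theta+k)/2}
\end{equation}
satisfy \eqref{eq:denjoy} locally on $(0,+\infty)$. Since $\sum1/(l\ln l)$ diverges, the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hor} applies: such a function has no zero of infinite order in $(0,+\infty)$ unless it vanishes identically. The functions \eqref{eq:sin} are continuous on $[0,+\infty)$. To prove Proposition \ref{prop:zeros}, it is thus enough to find, for each of them, one $b\geq0$ at which it is nonzero.

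\subsection{Non-vanishing of the coefficients}\label{app:nonzero}

Write the interior heat expansion on the diagonal as $\sum_it^{i-1}a_i$. By \eqref{eq:Z},
\begin{equation}\label{eq:res}
\operatorname*{Res}_{s=1-i}\cZ(s,r)=\frac12\,r^{2i-2}\int\psi(x/r)\,a_i\,d\vol_g .
\end{equation}

\paragraph{The coefficients $A_k$.}
Since $a_0=1/4\pi$, the residue of $A_k(s,b)$ at $s=1$ is $\frac1{8\pi}\int\psi(\rho)\rho^{k-b/2}d\rho>0$. The first function in \eqref{eq:sin} is therefore nonzero at $b=2k+2$.

\paragraph{Test metrics.}
On $(0,1)\times\R/2\pi\Z$, consider $dx^2+e^{2\Phi}dy^2$, where
$$
\Phi=\chi(4x)\Big(-\frac{\beta(y)}2\ln x+\varepsilon_2x^k\cos y\Big),\qquad\beta(y)=b+\varepsilon_1(1+\cos y),\qquad\varepsilon_1,\varepsilon_2\geq0 .
$$
Let $\delta^2$ denote $\partial_{\varepsilon_1}\partial_{\varepsilon_2}$ at $\varepsilon=0$. For $k=0$, we take $\varepsilon_2=0$ and let $\delta^2=\frac12\partial_{\varepsilon_1}^2$.

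The expansion of Proposition \ref{prop:struct} at the end $x=0$ is uniform in $\varepsilon$, and it may be differentiated. Indeed, the localization error in the heat traces is $\bigO(r^\infty e^{-c/T})$. Its $\varepsilon$-derivatives are $\bigO((rT)^{-C})$, by Lemma \ref{lem:smooth} applied to the local models and to the whole cylinder with $R=1/r$. By \eqref{eq:interp} and Lemma \ref{lem:ZR}, the $\varepsilon$-derivatives of $\cZ$ are $\bigO(r^{-C})$. A second use of \eqref{eq:interp} controls the derivatives of the remainders.

With $\theta=1+b/2$, we conclude that $\delta^2\cZ$ has an expansion in the powers $r^{k+(j-1)\theta}$, possibly with logarithms, and that its term $j=2$ is
\begin{equation}\label{eq:test}
\pi B_k(s,b)\,r^{k+\theta}.
\end{equation}

\paragraph{The coefficients $B_k$ for $k=0$ and for odd $k$.}
Choose $b\geq0$ and $i\geq3$ with $k+\theta=2i-2$. By \eqref{eq:res} and \eqref{eq:test}, it suffices to show that $x^{-1}$ has a nonzero coefficient in $\delta^2\int a_ie^\Phi dy$ near $x=0$.

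Let $K$ be the Gauss curvature. By \cite{BGO}, there is $c_i\neq0$ such that
$$
a_i=c_i\,K\triangle^{i-2}K+\big(\text{terms at least cubic in }K\text{ and its derivatives}\big)+\operatorname{div}\mathcal V,
$$
where $\mathcal V$ is a vector field given by a universal local formula.

Such a divergence does not contribute. Indeed, $r^{2i-2}$ times the flux of $\mathcal V$ through $\{x=r\}$ is the integral in $z$ of a smooth function of finitely many of the quantities \eqref{eq:jets}. It therefore has an expansion of the form given in Proposition \ref{prop:struct}. After applying $\delta^2$ to the flux, the only term of exponent $0$ is the term $j=2$, which has no logarithm. The $x$-derivative thus contains no multiple of $x^{-1}$.

To first order in $\varepsilon_2$,
$$
K=-\Phi_{xx}-\Phi_x^2=-\frac{\beta(\beta+2)}{4x^2}-\varepsilon_2\,k(k-1-\beta)\,x^{k-2}\cos y .
$$
For $k\in\{0,1\}$, take $i=3$ and $b=6-2k$. Modulo a divergence, $a_3=c_3|\nabla K|^2+c'K^3$. Only $c_3\int e^{-\Phi}K_y^2\,dy$ contributes to $x^{-1}$. The coefficient is $c_3\pi(b+1)^2/4$ for $k=0$, and $-c_3\pi b(b+1)$ for $k=1$. Both are nonzero.

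For odd $k\geq3$, take $b=0$ and $i=(k+3)/2$. The unperturbed metric is flat, so the cubic terms disappear. The Laplacian acts on the mode $\cos y$ as $1-\partial_x^2$. The term in $x^{-1}$ is then a nonzero multiple of
$$
(i-2)\,k(k-1)\big(x^{-2}\,\partial_x^{k-3}x^{k-2}+x^{k-2}\,\partial_x^{k-3}x^{-2}\big)=2(i-2)\,k!\,x^{-1}.
$$

\paragraph{The coefficients $B_k$ for even $k\geq2$.}
Take $b=0$. The test metric does not depend on $\varepsilon$ near $x=1$, so $\delta^2H$ in \eqref{eq:mellin} has poles only at integers. By \eqref{eq:test}, the Mellin transform of $\delta^2\Tr e^{-t\triangle}$ has residue $\pi B_k(s,0)$ at the half-integer $s=-(k+1)/2$. We must show that $t^{(k+1)/2}$ has a nonzero coefficient in $\delta^2\Tr e^{-t\triangle}$.

\medskip\noindent
\emph{Step 1: reduction to smooth perturbations.}
At $\varepsilon_1=0$ the metric is smooth. Let $e_j$ be its normalized real eigenfunctions. The derivative of the heat trace in a direction $\dot\Phi$ is
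$$
-t\sum_je^{-t\lambda_j}\int\dot\Phi\,\big((\partial_xe_j)^2-e^{-2\Phi}(\partial_ye_j)^2-\lambda_je_j^2\big)e^\Phi\,dx\,dy .
$$
This formula remains valid for our logarithmic $\dot\Phi$. To see this, differentiate in the coordinate $\xi$ of Appendix \ref{app:smooth}. The derivative of the metric then contains an additional Lie derivative along a vector field of size $\bigO(x|\ln x|)$. Since the stress tensor of an eigenfunction is divergence free, this adds only a boundary term, which vanishes.

Hence $\delta^2\Tr e^{-t\triangle}=\int\ell(x)W_t(x)\,dx$, where $\ell=-\frac12\chi(4x)\ln x$ and $W_t$ is smooth and independent of $\ell$. Because $k$ is even, the metric at $\varepsilon_1=0$ extends smoothly to the double of the cylinder, and $W_t$ is even. We may therefore compute with smooth even functions $\ell$, and substitute the logarithm at the end.

Let $\iota$ be the reflection of the double. The Dirichlet trace is $\frac12\Tr e^{-t\triangle}-\frac12\Tr(\iota e^{-t\triangle})$, with both traces taken on the double. The first contributes only integer powers of $t$ to $W_t$. In the second, up to $\bigO(t^\infty)$, we may work on the plane, per unit length in $y$, with $m(x)=x^k$ in place of $\chi(4x)x^k$.

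\medskip\noindent
\emph{Step 2: Duhamel's formula.}
We rescale to $t=1$, so that the frequency in $y$ becomes $q=\sqrt t$ and a factor $t^{(k-1)/2}$ comes out. Up to a factor and an additive constant, $\ell$ becomes $\ln|x|$. On $L^2(dx\,dy)$, the Laplacian is
$$
-\partial_x^2+\tfrac12\Phi_{xx}+\tfrac14\Phi_x^2-\partial_ye^{-2\Phi}\partial_y+e^{-2\Phi}\big(\tfrac12\Phi_{yy}-\tfrac34\Phi_y^2\big).
$$
Its first variation in the direction $m(x)e^{iqy}$, between the frequencies $\eta\mp q/2$, is $\frac12m''-2\eta^2m$. Let $P=-\partial_x^2$ and $v=1-2\tau$. By Duhamel's formula, the coefficient we want is a nonzero multiple of the coefficient of $q^2$ in
\begin{multline}\label{eq:duhamel}
\int_\R e^{-\eta^2}\bigg\{-\Tr\Big[\iota\,\big(\tfrac12\ell'm'+(4\eta^2+\tfrac12q^2)\ell m\big)e^{-P}\Big]\\
+\int_0^1e^{-v\eta q-q^2/4}\Tr\Big[\iota\,\big(\tfrac12\ell''-2\eta^2\ell\big)e^{-\tau P}\big(\tfrac12m''-2\eta^2m\big)e^{-(1-\tau)P}\Big]d\tau\bigg\}\,d\eta .
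\end{multline}

For a tempered distribution $f$, write $f_i=\pi^{-1/2}\int f^{(i)}(x)e^{-x^2}dx$. The kernel appearing in the second trace is half the density of two centered Gaussian variables with variance $1/2$ and correlation $v$. For a polynomial $h$, Mehler's formula thus gives
$$
\Tr\big[\iota fe^{-\tau P}he^{-(1-\tau)P}\big]=\frac12\sum_i\frac{v^i}{2^i\,i!}\,f_ih_i .
$$
The coefficient of $q^2$ in $e^{-v\eta q-q^2/4}$ is $v^2\eta^2/2-1/4$. Its Gaussian averages against $1$, $\eta^2$, $\eta^4$ are
$$
\frac{v^2-1}4,\qquad\frac{3v^2-1}8,\qquad\frac{15v^2-3}{16}.
$$
Integrating in $\tau$, we find that the coefficient of $q^2$ in \eqref{eq:duhamel} is $\frac{\sqrt\pi}2\mathcal J$, where
$$
\mathcal J=-\sum_{i\text{ even}}\frac{\ell_{i+2}m_{i+2}+2i(\ell_{i+2}m_i+\ell_im_{i+2})+4i(i-2)\ell_im_i}{8\cdot2^i\,i!\,(i+1)(i+3)} .
$$
The number $\ell_0$ does not occur, so the additive constant in $\ell$ is irrelevant.

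\medskip\noindent
\emph{Step 3: the sign.}
Write $k=2d$. For $\ell=\ln|x|$ and $a\geq1$, the Fourier transform gives $\ell_{2a}=(-1)^{a+1}2^{2a-1}(a-1)!$. In particular $\ell_2=2$, and $\ell_{i+2}=-2i\ell_i$ for even $i\geq2$. For such $i$, the numerator in $\mathcal J$ is therefore $-8i\ell_im_i$. Also, $m_{2a}=(2d)!/(4^{d-a}(d-a)!)$ for $a\leq d$. Hence
$$
\frac{4^d\,d!}{(2d)!}\,\mathcal J=-\frac d3+\sum_{a=1}^d(-1)^{a+1}\binom da\frac{4^a\,a!^2}{(2a+1)!\,(2a+3)} .
$$
Since $4^aa!^2/(2a+1)!=\int_0^1(1-z^2)^adz$, the sum equals
$$
\int_0^1\!\!\int_0^1w^2\Big(1-\big(1-w^2(1-z^2)\big)^d\Big)\,dw\,dz<\frac13 .
$$
Thus $\mathcal J<0$ for every $d\geq1$. This completes the proof of Proposition \ref{prop:zeros}. \qed

\end{document}
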